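\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\m}{\mathfrak m}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title[The scalar problem is undecidable]
{The scalar problem for symmetric algebras with two simple modules is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derived equivalence classifications often end with a scalar problem: two algebras have the same quiver, their relations differ only in some scalars, and one has to decide whether they are derived equivalent. Computable invariants such as K\"ulshammer ideals settle particular cases.

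We show that there is no general solution, even for symmetric algebras of fixed dimension with two simple modules. Over any field, the orbit problem of every finitely generated linear group is a scalar problem for such algebras. In characteristic zero, every recursively enumerable equivalence relation on $\mathbb N$ is the relation of derived equivalence in a family with a single scalar. Derived equivalence of these algebras is undecidable over every field that is not algebraic over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

By J.~Rickard's theorem \cite{Ri}, two algebras can always be shown to be derived equivalent, if they are, by exhibiting a tilting complex. To show that they are not, one needs an invariant that can be computed. This is hardest when the algebras differ only in scalars occurring in their relations. The best known instances come from K.~Erdmann's classification of tame blocks \cite{Er}. For dihedral blocks with two simple modules one meets algebras $D(2\mathcal A)^s(c)$ with $c\in\{0,1\}$, and here the answer is known.

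\begin{Thm}[\cite{Ka}, \cite{HZi}]
Over an algebraically closed field of characteristic $2$, the algebras $D(2\mathcal A)^s(0)$ and $D(2\mathcal A)^s(1)$ are not derived equivalent.
\end{Thm}

T.~Holm and A.~Zimmermann obtain this from K\"ulshammer ideals, which are derived invariants computable by linear algebra. T.~Holm and G.~Zhou \cite{HZh} applied the method to the principal blocks of $PGL_2(q)$, and pointed to the shortage of computable invariants as the main difficulty of the subject. For blocks much more is now known. Only $c=0$ occurs for dihedral blocks, by work of F.~Bleher \cite{Bl} and F.~Eisele \cite{Ei}. (The value reported in \cite{HZh} is different; we do not use it.) The quaternion case was settled recently in \cite{EEKLS}. Complete computable invariants also exist for Brauer graph algebras \cite{OZ}. Behind all this work stands a general question.

\begin{Ques}
Is there a complete system of computable derived invariants for symmetric algebras? Can one at least solve every scalar problem when there are only two simple modules?
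\end{Ques}

With one simple module the answer is yes. Derived equivalent local algebras are Morita equivalent \cite{RZ}, and isomorphism of algebras over an algebraically closed field is decided by elimination theory. We prove that with two simple modules the scalar problem already contains the orbit problem for arbitrary finitely generated linear groups. All equivalences and isomorphisms in this article are linear over the ground field.

\begin{Thm}\label{main}
Let $k$ be a field, $V\ne0$ a finite-dimensional $k$-vector space and $H$ a finitely generated subgroup of $GL(V)$. There is a family $A(v)$, $v\in V$, of basic symmetric $k$-algebras with two simple modules and a common Cartan matrix, whose structure constants are polynomial functions of $v$, such that
\begin{itemize}
\item[(i)] $A(v)\cong A(v')$ if and only if $v=v'$;
\item[(ii)] $A(v)$ and $A(v')$ are derived equivalent if and only if $v'\in Hv$.
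\end{itemize}
If $H$ consists of integer matrices, the polynomials have integer coefficients.
\end{Thm}

A single scalar is enough to produce any behaviour that is logically possible (see Remark~\ref{converse}).

\begin{Thm}\label{one}
Let $\sim$ be a recursively enumerable equivalence relation on $\mathbb N$. There is a family $A_c$, $c\in\mathbb N$, of pairwise non-isomorphic symmetric algebras with two simple modules, with structure constants in $\mathbb Z[c]$, such that over every field of characteristic zero
$$A_c \text{ and } A_{c'} \text{ are derived equivalent}\iff c\sim c'.$$
\end{Thm}

Both parts of the question have a negative answer, in every characteristic.

\begin{Cor}\label{undec}
Let $k_0$ be $\mathbb Q$ or a rational function field $\mathbb F_p(\tau)$, and let $k$ be any field containing $k_0$. There is a symmetric $k$-algebra $A$ with two simple modules, defined over $k_0$, for which the following problem is undecidable: given structure constants in $k_0$ for a symmetric algebra $B$ with two simple modules and the same Cartan matrix as $A$, is $B$ derived equivalent to $A$?

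Moreover, for every recursively enumerated list of decidable necessary conditions for derived equivalence, some such $B$ satisfies all of them and is not derived equivalent to $A$.
\end{Cor}

Our algebras are Brauer graph algebras of a line with two edges, with coefficients in a commutative local algebra $R$. Two of the three vertices of the line carry automorphisms of $R$, and the third carries the scalars. Tilting mutation moves the vertices around each other, and thereby applies the two automorphisms to the scalars. The essential point is that there are no further derived equivalences.

For $R=k$ these mutations are M.~Kauer's moves \cite{Ka}, and the fact that they reach all tilting complexes is contained in \cite{AAC}. As in that paper, we use a criterion of T.~Aihara and Y.~Mizuno \cite{AM}. Infinite families of derived equivalent algebras of equal dimension, governed by a parameter that is not a root of unity, appear in \cite{CPX}. The idea of combining braid moves with subgroups of a product of two free groups was used by E.~Liberman and M.~Teicher \cite{LT} to show that Hurwitz equivalence is undecidable. Undecidability results in the homological algebra of graded rings go back to D.~Anick \cite{An}.

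\begin{Rem}
Theorem~\ref{main} holds over $\overline{\mathbb F}_p$, but there $H$ is finite and no undecidability follows. We do not settle whether derived equivalence is decidable over $\overline{\mathbb F}_p$, or for blocks of finite groups.
\end{Rem}

Section~\ref{S2} introduces the algebras and recalls the facts on mutation that we need. Section~\ref{S3} contains the group theory. In Section~\ref{S4} we deduce Theorem~\ref{main} from a key proposition, which is proved in Section~\ref{S5}. Theorem~\ref{one} and Corollary~\ref{undec} follow in Section~\ref{S6}.

\section{Brauer graph algebras with coefficients}\label{S2}

Let $R$ be a finite-dimensional commutative local $k$-algebra with maximal ideal $\m$ and $R/\m=k$. Suppose that $\lambda:R\to k$ is a linear form for which $(r,s)\mapsto\lambda(rs)$ is non-degenerate. Write $\Aut(R,\lambda)$ for the group of automorphisms of $R$ preserving $\lambda$.

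A \emph{label} of degree $m\ge1$ is a pair $d=(g,P)$, where $g\in\Aut(R,\lambda)$ and
$$P=\sum_{j=1}^m c_j\xi^j\in R[\xi],\qquad c_m=1,\quad c_1,\dots,c_{m-1}\in\m,$$
subject to the condition
\begin{equation}\label{label}
g(c_j)=c_j \text{ for all } j,\qquad g^j=1\text{ whenever }c_j\neq0 .
\end{equation}
The group $\Aut(R,\lambda)$ acts on labels by $u\cdot d=(ugu^{-1},u(P))$, where $u$ is applied to the coefficients of $P$. Note that $g\cdot d=d$.

Let $\bd=(d_1,d_2,d_3)$ be a triple of labels $d_i=(g_i,P_i)$ of degrees $m_i$. Consider the quiver
$$\alpha\circlearrowleft\ 1\ \underset{\gamma}{\overset{\beta}{\rightleftarrows}}\ 2\ \circlearrowright\eta$$
with paths composed from left to right, and put $x=\beta\gamma$, $y=\gamma\beta$. Impose the relations
\begin{equation}\label{zero}
\alpha\beta=\beta\eta=\eta\gamma=\gamma\alpha=0 .
\end{equation}
The non-zero paths are $e_1,e_2$, the paths $\alpha^j,x^j,y^j,\eta^j$ for $j\geq1$, and $x^j\beta,y^j\gamma$ for $j\geq0$. Put
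$$g_\alpha=g_1,\quad g_\beta=1,\quad g_\gamma=g_2,\quad g_\eta=g_3,$$
and extend this to paths by $g_{pq}=g_pg_q$. Let $\Lambda(\bd)$ be the free left $R$-module on the non-zero paths, with multiplication
$$(rp)(sq)=r\,g_p(s)\,pq .$$
By (\ref{label}) and (\ref{zero}), the element
$$\pi=P_1(\alpha)+P_2(x+y)+P_3(\eta)$$
commutes with $R$, with $e_1,e_2$ and with the four arrows. It is therefore central, and we define
$$A(\bd)=\Lambda(\bd)/\pi\Lambda(\bd).$$
Applying one element of $\Aut(R,\lambda)$ to all three labels gives an isomorphic algebra.

\begin{Lem}\label{sym}
The element $\pi$ is not a zero divisor in $\Lambda(\bd)$. The algebra $A(\bd)$ is basic and symmetric, it has two simple modules, and its Cartan matrix is
$$\dim R\cdot\begin{pmatrix}m_1+m_2&m_2\\ m_2&m_2+m_3\end{pmatrix}.$$
\end{Lem}

\begin{proof}
Give $\alpha,\beta,\gamma,\eta$ the weights $\frac1{m_1},\frac1{2m_2},\frac1{2m_2},\frac1{m_3}$. The part of highest weight of $\pi$ is $\alpha^{m_1}+x^{m_2}+y^{m_2}+\eta^{m_3}$. Let $\mathcal B$ consist of the paths
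\begin{gather*}
e_1,\ e_2,\qquad \alpha^j\ (1\le j<m_1),\qquad \eta^j\ (1\le j<m_3),\\
x^j,\ y^j\ (1\le j\le m_2),\qquad x^j\beta,\ y^j\gamma\ (0\le j<m_2).
\end{gather*}
The highest weight parts of the elements $\pi^ip$, for $i\ge0$ and $p\in\mathcal B$, form an $R$-basis of $\Lambda(\bd)$. Hence so do the $\pi^ip$ themselves. Thus $\pi$ is not a zero divisor and $\mathcal B$ is an $R$-basis of $A=A(\bd)$.

The ideal $\m A$ is nilpotent, and modulo this ideal all paths of weight greater than $1$ vanish. So $\m$ and the arrows generate a nilpotent ideal with quotient $k\times k$. The Cartan matrix is read off from $\mathcal B$.

To construct a symmetrizing form, expand $1/P_i=\sum_j b_{i,j}\xi^{-j}$ in $R[[\xi^{-1}]]$. Then $b_{i,j}=0$ for $j<m_i$ and $b_{i,m_i}=1$. By (\ref{label}), $b_{i,j}$ is fixed by $g_i$ and vanishes unless $g_i^j=1$. Define $\theta:\Lambda(\bd)\to k$ by
$$\theta(r\alpha^j)=-\lambda(rb_{1,j}),\quad \theta(rx^j)=\theta(ry^j)=\lambda(rb_{2,j}),\quad \theta(r\eta^j)=-\lambda(rb_{3,j})$$
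for $j\ge1$, and $\theta(rp)=0$ for all other paths $p$. If $P_i=\sum_lc_l\xi^l$, then $\sum_lc_lb_{i,l+j}$ is $1$ for $j=0$ and $0$ for $j>0$. It follows that $\theta(rp\pi)=0$ for every path $p$; for $p=e_1,e_2$ the two contributions $\pm\lambda(r)$ cancel. So $\theta$ is defined on $A$.

A product of paths $pq$ is one of $\alpha^j$, $\eta^j$, or $x^j$ or $y^j$, exactly when $qp$ is of the same kind with the same exponent. In that case
$$\theta(rp\cdot sq)=\pm\lambda(r\,g_p(s)\,b_{i,j}),\qquad \theta(sq\cdot rp)=\pm\lambda(s\,g_q(r)\,b_{i,j}),$$
with the same sign and the same $i$. If $b_{i,j}\ne0$, then $g_p$ is a power of $g_i$ and $g_pg_q=g_i^j=1$. The two values then agree because $\lambda$ is $g_p$-invariant. Hence $\theta$ is symmetric.

For $p\in\mathcal B$ there is a unique $p^*\in\mathcal B$ such that $pp^*$ is a non-zero cycle of weight $1$, and $p\mapsto p^*$ is a bijection. Let $0\ne a=\sum_{p\in\mathcal B} r_pp$, and choose $p$ of maximal weight with $r_p\ne0$. Since $\theta$ vanishes in weights less than $1$, we have $\theta(a\cdot sp^*)=\pm\lambda(r_pg_p(s))$. This is non-zero for suitable $s\in R$, so $\theta$ is non-degenerate.
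\end{proof}

We use right modules, so that $\Hom_A(e_jA,e_iA)=e_iAe_j$ acts by left multiplication. A basic algebra is derived equivalent to $A$ if and only if it is the endomorphism algebra, in the homotopy category, of a basic tilting complex over $A$ \cite{Ri}.

Over a symmetric algebra, silting and tilting complexes coincide. A basic tilting complex then has a left and a right \emph{mutation} at each indecomposable summand. These are again tilting complexes, and the two operations are mutually inverse \cite{AI}. The right mutation of $M\oplus N$ at $M$ replaces $M$ by the cocone of its minimal right $\operatorname{add}N$-approximation. We need two known results.

\begin{Thm}\label{tools}
Let $A$ be a basic symmetric algebra over an algebraically closed field.
\begin{itemize}
\item[(i)] {\rm(\cite[Corollary 2.38, Section 3]{AIR})} A complex $T$ of projective modules in degrees $-1,0$ with $\Hom(T,T[1])=0$ is tilting if it has as many non-isomorphic indecomposable summands as $A$. Deleting one summand from a basic two-term tilting complex leaves a complex with exactly two two-term completions. If the resulting exchange graph has a finite connected component, then it is connected.
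\item[(ii)] {\rm(\cite[Theorem 2.4]{AM}, \cite[Section 3]{Ai})} Suppose that for every iterated mutation $T$ of $A$, the algebra $\End(T)$ has only finitely many basic two-term tilting complexes. Then every basic tilting complex over $A$ is an iterated mutation of $A$.
\end{itemize}
\end{Thm}

\section{Some facts on linear groups}\label{S3}

Only two automorphisms will be available, and by (\ref{label}) they must have finite order. The first lemma shows that this is no restriction. The vector $w$ will serve to exclude unwanted isomorphisms.

\begin{Lem}\label{twogen}
Let $H\le GL(V)$ be finitely generated, with $V\neq0$. There are a finite-dimensional space $U$, an integer $n\ge5$, elements $g,h\in GL(U)$ with $g^2=h^n=1$, a vector $w\in U$ fixed by $g$, and an affine map $z:V\to U$ not taking the value $0$, such that the group $G=\langle g,h\rangle$ has the following properties.
\begin{itemize}
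\item[(i)] The orbit $Gw$ spans $U$.
\item[(ii)] If $v'\in Hv$, then $z(v')\in Gz(v)$.
\item[(iii)] If $z(v')\in k^\times Gz(v)$, then $v'\in Hv$.
\item[(iv)] If $z(v')\in k^\times z(v)$, then $v'=v$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $v_1,\dots,v_d$ be a basis of $V$, and put $W=V\oplus kv_0\oplus kw$. Let $l_1,\dots,l_s\in GL(W)$ be the following maps:
\begin{itemize}
\item the members of a finite generating set of $H$, extended so as to fix $v_0$ and $w$;
\item for $0\le i\le d$, the map which fixes $V\oplus kv_0$ pointwise and sends $w$ to $w+v_i$.
\end{itemize}
Then $s\ge2$. For $L=\langle l_1,\dots,l_s\rangle$, the orbit $Lw$ spans $W$, and $L(v+v_0)=Hv+v_0$ for all $v\in V$.

Put $n=2s+1$ and $U=W_0\oplus\dots\oplus W_{2s}$, where each $W_i$ is a copy of $W$ and $W_0$ is identified with $W$. Let $h$ be the cyclic shift $W_i\to W_{i+1}$. Let $g$ be the identity on $W_0$, the map $l_i:W_{2i-1}\to W_{2i}$ on $W_{2i-1}$, and the map $l_i^{-1}:W_{2i}\to W_{2i-1}$ on $W_{2i}$.

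Every element of $G$ is a block monomial matrix with blocks in $L$. The element $h^{-2i}gh^{2i-1}$ stabilizes $W_0$ and acts on it as $l_i$. Hence the stabilizer of $W_0$ in $G$ induces exactly $L$ on $W_0$.

Put $z(v)=v+v_0\in W_0$. Then (i) and (ii) follow at once. Suppose that $z(v')=c\,uz(v)$ with $c\in k^\times$ and $u\in G$. Then $u$ stabilizes $W_0$, so $uz(v)\in Hv+v_0$. Comparing coefficients of $v_0$ gives $c=1$. This proves (iii), and the case $u=1$ gives (iv).
\end{proof}

The next lemma is K.~A.~Mihailova's construction \cite{Mi}.

\begin{Lem}\label{mih}
Let $F\le GL_2(k)$ be free of finite rank, and let $N$ be the normal closure of a finite subset of $F$. Then
$$H=\{(f,f')\in F\times F: fN=f'N\}$$
is finitely generated. For its action on $V=M_2(k)\oplus M_2(k)$ by left multiplication, and for $f,f'\in F$, the vectors $(f,1)$ and $(f',1)$ lie in the same orbit if and only if $fN=f'N$.
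\end{Lem}

\begin{proof}
The group $H$ is generated by the pairs $(f_i,f_i)$ for a basis $(f_i)$ of $F$, together with the pairs $(r,1)$ for $r$ in the given finite subset. The only element of $F\times F$ taking $(f,1)$ to $(f',1)$ is $(f'f^{-1},1)$.
\end{proof}

The last lemma is a standard use of the embedding theorems of Higman--Neumann--Neumann and Higman \cite[Chapter IV]{LS}.

\begin{Lem}\label{hig}
Let $\sim$ be a recursively enumerable equivalence relation on $\mathbb N$. There is a finitely presented group $F/N$, with $F$ free on $f_1,\dots,f_l$ and $l\geq3$, such that the words
$$u_c=f_3^{-1}f_2^{-c}f_1f_2^{c}f_3\,f_1^{-c}f_2^{-1}f_1^{c}$$
satisfy $u_cN=u_{c'}N$ if and only if $c\sim c'$.
\end{Lem}

\begin{proof}
The group $\Gamma_0=\langle x_c\ (c\in\mathbb N)\mid x_c=x_{c'}\ (c\sim c')\rangle$ is free on the set of equivalence classes. In the free product $\Gamma_0*\langle f_1,f_2\rangle$, each of the families $(f_2^{-c}f_1f_2^c)_c$ and $(x_cf_1^{-c}f_2f_1^c)_c$ freely generates a subgroup. For the second family one sees this by projecting onto $\langle f_1,f_2\rangle$.

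Form the HNN extension $\Gamma_1$ in which a new letter $f_3$ conjugates the first family to the second. It contains $\Gamma_0$, and $x_c=u_c$ holds in it. So $\Gamma_1$ is generated by $f_1,f_2,f_3$ and has a recursively enumerable set of defining relations. By Higman's theorem it embeds in a finitely presented group, and we may include $f_1,f_2,f_3$ among the generators of that group.
\end{proof}

\section{Proof of the main theorem}\label{S4}

Take $U,n,g,h,w$ and $G$ from Lemma~\ref{twogen}. Let
$$R=k\oplus(U\oplus U^*)\oplus k\omega$$
be the commutative algebra, graded in degrees $0,1,2$, whose multiplication in degree $1$ is
$$(u,f)(u',f')=\big(f(u')+f'(u)\big)\omega .$$
Let $\lambda$ be the coefficient of $\omega$. This pair satisfies the assumptions of Section~\ref{S2}. We have $\m/\m^2=U\oplus U^*$, and $GL(U)$ is naturally a subgroup of $\Aut(R,\lambda)$. For $z\in U$ define labels
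$$a=(g,\ \xi^4+w\xi^2),\qquad c_z=(1,\ \xi^2+z\xi),\qquad b=(h,\ \xi^n),$$
and put $B(z)=A(a,c_z,b)$. In this algebra $\beta$ and $\gamma$ commute with $R$. The remaining relations are (\ref{zero}) and
\begin{gather*}
\alpha r=g(r)\alpha,\qquad \eta r=h(r)\eta\qquad(r\in R),\\
\alpha^4+w\alpha^2+(\beta\gamma)^2+z\,\beta\gamma=0,\qquad \eta^n+(\gamma\beta)^2+z\,\gamma\beta=0 .
\end{gather*}
The scalars are the coordinates of $z$, and they occur only in the last two relations.

\begin{Prop}[Key step]\label{key}
Let $z,z'\in U$.
\begin{itemize}
\item[(i)] For every $u\in G$, the algebras $B(z)$ and $B(uz)$ are derived equivalent.
\item[(ii)] If $k$ is algebraically closed and $B(z')$ is derived equivalent to $B(z)$, then $B(z')\cong B(uz)$ for some $u\in G$.
\end{itemize}
\end{Prop}

This is proved in the next section. It leaves an isomorphism problem, which we solve first.

\begin{Lem}\label{iso}
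If $B(z)\cong B(z')$, then $kz=kz'$.
\end{Lem}

\begin{proof}
Let $\Phi:B(z)\to B(z')$ be an isomorphism. The two diagonal Cartan numbers differ, since $n\ne4$. After composing with an inner automorphism we may therefore assume that $\Phi(e_i)=e_i$ for $i=1,2$.

Write $B=B(z)$. For $\{i,j\}=\{1,2\}$ consider the following ideals of $E_i=e_iBe_i$:
$$K_i=e_iBe_jBe_i,\qquad I_i=\{f\in E_i: f\,e_iBe_j=0\}.$$
They are mapped by $\Phi$ onto the corresponding ideals for $B(z')$. The ideal $K_1$ is generated by $x$. The space $e_1Be_2$ is killed by $\alpha$, and it is free on $\beta$ over $E_1/(\alpha)=R[x]/(x^2+zx)$. So $I_1$ is generated by $\alpha$. Likewise $K_2=(y)$ and $I_2=(\eta)$. In terms of skew polynomial rings,
\begin{gather*}
E_1/K_1=R[\alpha;g]/(\alpha^4+w\alpha^2),\qquad E_2/K_2=R[\eta;h]/(\eta^n),\\
E_1/I_1=R[x]/(x^2+zx),\qquad E_i/(I_i+K_i)=R .
\end{gather*}
Thus $\Phi$ induces automorphisms $\varphi_1,\varphi_2$ of $R$. The bimodule $e_1Be_2/K_1e_1Be_2=R\beta$ is free of rank one with $r\beta=\beta r$, and $\Phi$ sends its generator $\beta$ to a unit multiple of $\beta$. Since $R$ is commutative, $\varphi_1=\varphi_2$. Call this automorphism $\varphi$.

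The presentations above give the following $R$-bimodules, each of which is respected by $\Phi$.
$$\begin{array}{|c|l|}\hline
(I_1+K_1)/(I_1^2+K_1)& \text{free on }\alpha,\text{ with }\alpha r=g(r)\alpha\\ \hline
(I_2+K_2)/(I_2^2+K_2)& \text{free on }\eta,\text{ with }\eta r=h(r)\eta\\ \hline
(I_1^2+K_1)/(I_1^3+K_1)& R/wR\\ \hline
(I_1+K_1)/(I_1+K_1^2)& R/zR\\ \hline
\end{array}$$
In the first of these, $\Phi(\alpha)=\varepsilon\alpha$ for a unit $\varepsilon\in R$. Applying $\Phi$ to $\alpha r=g(r)\alpha$ gives $g\varphi=\varphi g$. The second row gives $h\varphi=\varphi h$ in the same way. Taking annihilators in the last two rows gives $\varphi(w)R=wR$ and $\varphi(z)R=z'R$.

Let $\bar\varphi$ be the induced map on $\m/\m^2$. It commutes with $G$ and has $w$ as an eigenvector. By Lemma~\ref{twogen}(i), it acts on $U$ as a non-zero scalar. Therefore $kz'=k\bar\varphi(z)=kz$.
\end{proof}

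\begin{proof}[Proof of Theorem~\ref{main}]
Put $A(v)=B(z(v))$. By Lemma~\ref{sym} these are basic symmetric algebras with two simple modules and a common Cartan matrix. The products of a fixed basis of $R$ with $\mathcal B$ form a basis of each of them. A product of basis elements is rewritten in this basis by subtracting multiples of $\pi$, and no division is needed. So the structure constants are polynomials in $v$. If $H$ consists of integer matrices, then so do $g$ and $h$, and the polynomials have integer coefficients.

Statement (i) follows from Lemma~\ref{iso} and Lemma~\ref{twogen}(iv).

If $v'\in Hv$, then $A(v)$ and $A(v')$ are derived equivalent by Lemma~\ref{twogen}(ii) and Proposition~\ref{key}(i). Conversely, suppose that they are derived equivalent. Tilting complexes and our construction are compatible with extension of the ground field, so we may assume that $k$ is algebraically closed. Proposition~\ref{key}(ii) and Lemma~\ref{iso} give $z(v')\in k^\times Gz(v)$. Hence $v'\in Hv$ by Lemma~\ref{twogen}(iii).
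\end{proof}

\section{Proof of the key proposition}\label{S5}

We determine the derived equivalence class of $A(\bd)$ for an arbitrary triple of labels. Define two bijections of the set of triples by
$$\mu(d_1,d_2,d_3)=(d_1,\ d_3,\ g_3\cdot d_2),\qquad \sigma(d_1,d_2,d_3)=(d_3,\ d_2,\ g_2\cdot d_1).$$

\begin{Lem}\label{swap}
There is an isomorphism $A(\sigma\bd)\cong A(\bd)$ which interchanges $e_1$ and $e_2$.
\end{Lem}

\begin{proof}
Send $e_1,e_2,\alpha,\beta,\gamma,\eta$ to $e_2,e_1,\eta,\gamma,\beta,\alpha$, and send $r\in R$ to $\tilde r=g_2^{-1}(r)e_1+re_2$. In $\Lambda(\bd)$ we have
$$\eta\tilde r=\widetilde{g_3(r)}\,\eta,\qquad \gamma\tilde r=\tilde r\gamma,\qquad \beta\tilde r=\widetilde{g_2(r)}\,\beta,\qquad \alpha\tilde r=\widetilde{g_2g_1g_2^{-1}(r)}\,\alpha .$$
So this defines an isomorphism $\Lambda(\sigma\bd)\to\Lambda(\bd)$. It respects $\pi$, because $g_2$ fixes the coefficients of $P_2$.
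\end{proof}

\begin{Prop}\label{mut}
The right mutation of $A(\bd)$ at $e_1A(\bd)$ has endomorphism algebra $A(\mu\bd)$, with $e_1$ corresponding to the new summand.
\end{Prop}

\begin{proof}
We first work over $\Lambda=\Lambda(\bd)$. Consider the complexes
$$X=(e_2\Lambda\xrightarrow{\ \beta\ }e_1\Lambda),\qquad Y=(e_2\Lambda\longrightarrow0)$$
in degrees $-1,0$, and put $T=X\oplus Y$. Morphisms are taken in the homotopy category. Since $e_1\Lambda e_2=\beta\, e_2\Lambda e_2$, we have $\Hom(T,T[1])=0$. Since right multiplication by $\beta$ is injective on $e_2\Lambda e_1$, we have $\Hom(T,T[-1])=0$.

A chain endomorphism of $X$ is a pair $(f_2,f_1)$ with $f_i\in e_i\Lambda e_i$ and $\beta f_2=f_1\beta$. These pairs have the $R$-basis $(e_2,e_1)$, $(0,\alpha^j)$, $(\eta^j,0)$, $(y^j,x^j)$ with $j\ge1$. The null-homotopic ones are spanned by the $(y^j,x^j)$. Next, $\Hom(Y,X)$ consists of the $f\in e_2\Lambda e_2$ with $\beta f=0$, and $\Hom(X,Y)=e_2\Lambda e_2/e_2\Lambda e_1\beta$. We obtain the following $R$-bases.
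$$\begin{array}{|c|l|}\hline
\End(X)& 1,\ (0,\alpha^j),\ (\eta^j,0)\quad(j\ge1)\\ \hline
\Hom(Y,X)& \eta^j\quad (j\ge1)\\ \hline
\Hom(X,Y)& e_2,\ \eta^j\quad (j\ge1)\\ \hline
\End(Y)& e_2,\ \eta^j,\ y^j\quad(j\ge1)\\ \hline
\end{array}$$
Define
$$\alpha'=(0,\alpha):X\to X,\quad \beta'=\eta:Y\to X,\quad \gamma'=e_2:X\to Y,\quad \eta'=y:Y\to Y.$$
The products $\alpha'\beta'$, $\beta'\eta'$ and $\gamma'\alpha'$ are zero, and $\eta'\gamma'$ is null-homotopic. So the relations (\ref{zero}) hold. The non-zero paths in the new arrows are exactly the basis elements in the table.

For $r\in R$ let $\tilde r\in\End(T)$ be multiplication by $r$ on $X$ and by $g_3^{-1}(r)$ on $Y$. Then
$$\alpha'\tilde r=\widetilde{g_1(r)}\,\alpha',\qquad \beta'\tilde r=\tilde r\beta',\qquad \gamma'\tilde r=\widetilde{g_3(r)}\,\gamma',\qquad \eta'\tilde r=\widetilde{g_3g_2g_3^{-1}(r)}\,\eta' .$$
Hence $\End(T)\cong\Lambda(\mu\bd)$. The endomorphism $(P_2(y),P_2(x))$ of $X$ is null-homotopic, and $g_3$ fixes the coefficients of $P_3$. Therefore multiplication by $\pi$ on $T$ corresponds to
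$$P_1(\alpha')+P_3(\beta'\gamma'+\gamma'\beta')+g_3(P_2)(\eta'),$$
which is the central element $\pi'$ defining $A(\mu\bd)$.

Now put $A=A(\bd)$ and $\overline T=T\otimes_\Lambda A$. By Lemma~\ref{sym} there is an exact sequence of complexes
$$0\to\Hom^\bullet_\Lambda(T,T)\xrightarrow{\ \pi\ }\Hom^\bullet_\Lambda(T,T)\to\Hom^\bullet_A(\overline T,\overline T)\to0 .$$
The cohomology of $\Hom^\bullet_\Lambda(T,T)$ is $\Lambda(\mu\bd)$, concentrated in degree $0$, and $\pi'$ is not a zero divisor. So $\End(\overline T)\cong A(\mu\bd)$ and $\Hom(\overline T,\overline T[i])=0$ for $i\neq0$.

Finally, $\beta:e_2A\to e_1A$ is a minimal right $\operatorname{add}(e_2A)$-approximation. Thus $\overline T[-1]$ is the right mutation of $A$ at $e_1A$.
\end{proof}

\begin{Lem}\label{six}
If $k$ is algebraically closed, then $A=A(\bd)$ has exactly six basic two-term tilting complexes.
\end{Lem}

\begin{proof}
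We have
$$e_1Ae_2=\beta\,e_2Ae_2=e_1Ae_1\,\beta,\qquad e_2Ae_1=\gamma\,e_1Ae_1=e_2Ae_2\,\gamma .$$
Put $X=(e_2A\xrightarrow{\beta}e_1A)$ and $X'=(e_1A\xrightarrow{\gamma}e_2A)$, and arrange the six indecomposable complexes
$$e_1A,\quad X,\quad e_2A[1],\quad e_1A[1],\quad X',\quad e_2A$$
in a cycle. The displayed equalities show that $\Hom(T,T[1])=0$ whenever $T$ is the sum of two neighbours. By Theorem~\ref{tools}(i), these six sums are tilting complexes, they form a connected component of the exchange graph, and there are no others.
\end{proof}

\begin{Prop}\label{class}
If $\bd'$ lies in the orbit of $\bd$ under the group $\langle\mu,\sigma\rangle$, then $A(\bd')$ is derived equivalent to $A(\bd)$. If $k$ is algebraically closed, then every basic algebra derived equivalent to $A(\bd)$ is isomorphic to such an $A(\bd')$.
\end{Prop}

\begin{proof}
The first statement follows from Lemma~\ref{swap} and Proposition~\ref{mut}.

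Left mutation is inverse to right mutation. Applying Proposition~\ref{mut} to $\mu^{-1}\bd$, we see that the left mutation of $A(\bd)$ at its first summand has endomorphism algebra $A(\mu^{-1}\bd)$. By Lemma~\ref{swap}, the two mutations at the second summand have endomorphism algebras $A(\mu^{\pm1}\sigma\bd)$.

Mutation commutes with derived equivalences. By induction, every iterated mutation of $A(\bd)$ has endomorphism algebra $A(\bd')$ for some $\bd'$ in the orbit. By Lemma~\ref{six} and Theorem~\ref{tools}(ii), the iterated mutations are all the basic tilting complexes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
(i) The automorphism in the label $c_z$ is trivial, and $u\cdot c_z=c_{uz}$ for $u\in G$. Hence
$$\mu^2(a,c_z,b)=\mu(a,b,c_{hz})=(a,c_{hz},b),\qquad \sigma(a,c_z,b)=(b,c_z,a).$$
The same computation with $a$ and $b$ interchanged gives $\sigma\mu^2\sigma(a,c_z,b)=(a,c_{gz},b)$. Since $g$ and $h$ generate $G$, the claim follows from Proposition~\ref{class}.

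(ii) Let $\mathcal O$ be the set of triples obtained by ordering $a$, $b$ and $c_{uz}$ in any way, for some $u\in G$, and then applying one element of $\Aut(R,\lambda)$ to all three labels. We claim that $\mathcal O$ is stable under $\mu^{\pm1}$ and $\sigma^{\pm1}$.

These four maps commute with the diagonal action of $\Aut(R,\lambda)$, so it suffices to consider an ordering of $a,b,c_{uz}$. Each map permutes the labels and replaces one label $d_i$ by $g_j^{\pm1}\cdot d_i$, where $j\ne i$. There are three cases.
\begin{itemize}
\item If $d_j=c_{uz}$, then $g_j=1$ and the labels are only permuted.
\item If $d_i=c_{uz}$, then $u$ is replaced by $g_j^{\pm1}u\in G$.
\item If $\{d_i,d_j\}=\{a,b\}$, apply $g_j^{\mp1}$ to the whole new triple. This restores $d_i$, fixes $d_j$, and replaces $u$ by $g_j^{\mp1}u\in G$.
\end{itemize}
This proves the claim.

By Proposition~\ref{class}, $B(z')\cong A(\bd')$ for an ordering $\bd'$ of $a,b,c_{uz}$ with $u\in G$. These labels have degrees $4$, $n$ and $2$. Comparing off-diagonal Cartan numbers shows that the middle label of $\bd'$ has degree $2$. So $\bd'$ is $(a,c_{uz},b)$ or its image under $\sigma$, and in both cases $A(\bd')\cong B(uz)$.
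\end{proof}

\section{The case of one scalar, and undecidability}\label{S6}

We begin with the smallest infinite group $H$. It already defeats the usual invariants.

\begin{Ex}
Let $k$ be algebraically closed of positive characteristic, and suppose that $q\in k^\times$ is not a root of unity. Theorem~\ref{main} with $V=k$ and $H=\langle q\rangle$ gives algebras $A(c)$, $c\in k$, whose derived equivalence classes are the sets $q^{\mathbb Z}c$.

Let $C$ be the set of $c$ for which the centre of $A(c)$, with its chain of K\"ulshammer ideals, is isomorphic to that of $A(1)$. The length of the chain is bounded in terms of the dimension. So $C$ is defined by a first-order condition on $c$, and by Chevalley's theorem it is finite or cofinite. It contains $1$, and it is stable under multiplication by $q^{\pm1}$ because K\"ulshammer ideals are derived invariants \cite{Zi}. Hence $C\supseteq k^\times$.

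Thus K\"ulshammer ideals separate none of the infinitely many derived equivalence classes with $c\ne0$. The same argument applies to the Hochschild cohomology ring truncated in any fixed degree.
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{one}]
Take $F$, $N$ and the words $u_c$ from Lemma~\ref{hig}. The matrices
$$S=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad S'=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
freely generate a subgroup of $SL_2(\mathbb Z)$. So $f_i\mapsto S'^{-i}SS'^{i}$ embeds $F$ in $SL_2(\mathbb Z)$. Each $f_i$ becomes unipotent, and $f_i^{\pm c}=1\pm c(f_i-1)$. The entries of $u_c$ are therefore polynomials in $c$ with integer coefficients.

Apply Theorem~\ref{main} to the group $H\le GL_8(\mathbb Z)$ of Lemma~\ref{mih}, and put $A_c=A((u_c,1))$. The structure constants lie in $\mathbb Z[c]$ and do not depend on the field. The $u_c$ are distinct reduced words, so the $A_c$ are pairwise non-isomorphic. Finally, $A_c$ and $A_{c'}$ are derived equivalent if and only if $u_cN=u_{c'}N$, that is, if and only if $c\sim c'$.
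\end{proof}

\begin{Rem}\label{converse}
The hypothesis of Theorem~\ref{one} is necessary. A derived equivalence between $\mathbb Q$-algebras $A$ and $B$ has a finite certificate. It consists of a complex $T$ of projective $A$-modules, a construction of $A$ from $T$ by shifts, cones and summands, and an isomorphism $\End(T)\cong B$. Such a certificate, together with the vanishing of $\Hom(T,T[i])$ for $i\neq0$, is checked by linear algebra. So the relations on $\mathbb N$ that arise as derived equivalence in a polynomial family of $\mathbb Q$-algebras are exactly the recursively enumerable equivalence relations.
\end{Rem}

\begin{proof}[Proof of Corollary~\ref{undec}]
The group $GL_2(k_0)$ contains free groups of every finite rank. For $k_0=\mathbb Q$ we have just used this. For $k_0=\mathbb F_p(\tau)$ it follows from Nagao's decomposition of $GL_2(\mathbb F_p[\tau])$ as an amalgamated product \cite[II.1.6]{Se}.

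Let $F/N$ be a finitely presented group with unsolvable word problem, and fix an embedding $F\le GL_2(k_0)$. Apply Theorem~\ref{main} to the group $H$ of Lemma~\ref{mih}. Put $A=A((1,1))$, and put $B_f=A((f,1))$ for $f\in F$. The structure constants of $B_f$ lie in $k_0$ and can be computed from the word $f$. The algebra $B_f$ is derived equivalent to $A$ over $k$ if and only if $f\in N$. This proves the first statement.

Suppose that a recursively enumerated list of decidable necessary conditions detected every $B_f$ that is not derived equivalent to $A$. Testing all conditions on all words would then enumerate $F\setminus N$. Since $N$ is recursively enumerable, the word problem of $F/N$ would be solvable, a contradiction.
\end{proof}

\end{document}
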